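\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\topic}[1]{\par\medskip\noindent\refstepcounter{equation}(\theequation)\ \textit{#1}\ }
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\DS}{\mathrm{DS}Coh}
\newcommand{\Cl}{\mathrm{Cliff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Th}{\mathrm{Th}}

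\title{\textbf{Morse-Bott matrix factorisations\\ by completing the square}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Teleman showed that the matrix factorisations of a Morse-Bott function form a deformation of the
twisted $2$-periodic derived category of its critical locus, and that the deformation class is a
critical value. We give a direct proof. A Morse lemma for polyvector fields separates that critical
value from a quadratic normal term. The normal term quantises to a Weyl algebra, which is cancelled
by Clifford multiplication. The argument constructs the equivalence, and needs neither deformation
stacks nor a degeneration to the normal cone.
\end{abstract}

\section{Statements}

Let $W$ be a regular function on a smooth complex variety $X$, whose critical locus $Y$ within
$W^{-1}(0)$ is Morse-Bott: it is smooth, and the Hessian is non-degenerate on its normal bundle $N$.
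A \emph{matrix factorisation} is a super (that is, $\bZ/2$-graded) vector bundle with an odd endomorphism
of square $W$. These form a differential super-category $\MF(X;W)$, supported on $Y$.

If $X=N$ and $W$ is quadratic, Clifford modules \cite{beh,kn} identify this category with
$\DS^\tau(Y)$, the $2$-periodic coherent complexes on $Y$ twisted by the super-Brauer class $\tau$ of
$\Cl(N)$. Kapustin, Rozansky and Saulina \cite{krs} proposed the same answer for every $X$. Pomerleano
and Preygel found a counterexample, reported in \cite{t}, and Teleman \cite{t} determined the
correction. This note gives a new proof of his theorem.

\topic{The critical value.}\label{crit}
As in \cite{t}, the answer is written in Dolbeault forms, so sheaves and categories are understood
holomorphically. In fact $X$ may be any complex manifold, and $Y$ need not be compact. We may assume
that $Y$ is connected and of positive codimension. Let $T$ be its holomorphic tangent bundle, let $t_a$
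be the fibre coordinates in a local orthonormal frame of $N$, and put $q=\frac12\sum t_a^2$ and
$\theta_a=\partial/\partial t_a$.

Present the formal neighbourhood of $Y$ in $X$ as that of $Y$ in $N$, with $\dbar$ replaced by
$\dbar+\varphi$. The Kodaira-Spencer form $\varphi$ is a $(0,1)$-form on $Y$ with values in vector
fields on $N$. It vanishes along $Y$, and its vertical part does so to second order. Functions on $X$
become power series in $t$, with smooth coefficients, which are killed by $\dbar+\varphi$. Then
$W=q+O(t^3)$, and $\Phi=W+\varphi$ satisfies the Maurer-Cartan equation
$\dbar\Phi+\frac12\{\Phi,\Phi\}=0$ for the Schouten bracket.

Modulo the ideal $(\theta)$, we can view $\Phi$ as a power series in $t$ with even coefficients in
$\Omega^{0,\bullet}(Y;\Lambda^\bullet T)$. Forms of positive degree are nilpotent, so this series has
a unique critical point $t_c$ of positive form degree, found by iterating
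$t\mapsto t-\partial\Phi/\partial t$ from $t=0$. Its \emph{critical value} is
\[
\Phi_c=\Phi(t_c)\in\bigoplus_{p\ge2}\Omega^{0,p}(Y;\Lambda^pT).
\]

\begin{maintheorem}[Teleman {\cite[Theorem 2]{t}}]
The element $\Phi_c$ satisfies the Maurer-Cartan equation, and $\MF(X;W)$ is quasi-equivalent to the
deformation $\DS^\tau(Y;\Phi_c)$ of $\DS^\tau(Y)$ which it defines.
\end{maintheorem}

\noindent
A Maurer-Cartan element defines a deformation through Kontsevich's formality morphism. We recall
how in \S2; see Remark~\ref{choice} for other formality morphisms.

\begin{remark}[Split case]
If the first neighbourhood of $Y$ splits, $\varphi$ can be chosen to vanish to second order. Then
$t_c=0$ and $\Phi_c=0$, so $\MF(X;W)\simeq\DS^\tau(Y)$. This is \cite[Theorem 1]{t}.
\end{remark}

\topic{Method.}
The proof in \cite{t} starts from the quadratic case and upgrades the critical value to an $L_\infty$
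quasi-isomorphism of deformation complexes. It then matches the two deformation stacks (Theorem~3 there)
by degenerating to the normal cone, and finally specialises the formal parameter to $1$. We neither
use nor reprove these intermediate results.

Instead, we complete the square. Suppose that $\Phi=\frac12t^2+t\varphi_1$. The substitution
$t\mapsto t-\varphi_1$ turns it into $q-\frac12\varphi_1^2=q+\Phi_c$. Although this is not a change of
coordinates on $X$, it is a \emph{gauge transformation}, generated by the bivector $\varphi_1\theta$. In
general, one further term appears: the curvature of $N$, viewed as a bivector $\pi$. Write $Q$ for the
curved algebra attached to a Maurer-Cartan element, $\nabla_S$ for the spin connection and $c(t)$ for
Clifford multiplication. Suppressing Taylor expansions, the proof consists of three identities,
\[
\Phi\sim q+\pi+\Phi_c,\qquad Q(q+\pi+\Phi_c)=Q(\Phi_c)\otimes Q(q+\pi),\qquad (\nabla_S+c(t))^2=q,
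\]
followed by a local check with a Koszul complex. The third identity holds over the Weyl algebra
$Q(q+\pi)$. It supplies a model for the Thom class beyond the quadratic case, which was left open in
\cite[\S1]{t}.

The statement, including the critical value, is Teleman's. The ingredients of the proof also have
precedents. The induction in the Morse lemma is the usual one for filtered Lie algebras \cite{gm}.
Making curvature inner in a Weyl bundle is Fedosov's idea \cite{f}, and the second identity extends
Kontsevich's observation that a constant bivector quantises to the Moyal product \cite{k}. The third
concerns the Atiyah-Bott-Shapiro class \cite{abs} in its superconnection form \cite{mq}; a similar
cancellation occurs in the non-commutative Weil algebra \cite{am}.

\section{Refreshers}

This section recalls standard material and defines the two sides of the Theorem. We write $\Omega$ for
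the sheaf of smooth complex forms on $Y$. Unless qualified, \emph{degree} means form degree.

\topic{Twisted complexes.}
Let $\cA$ be a strictly unital curved $A_\infty$ super-algebra with finitely many operations $m_k$. A
\emph{twisted complex} is a finite-dimensional super vector space $V$ with an odd element
$a\in\cA\otimes\End\,V$ such that $\sum_{k\ge0}\pm m_k(a,\dots,a)=0$. Inserting the elements $a$ into the
operations makes the twisted complexes into an uncurved $A_\infty$ category. An $A_\infty$ isomorphism of
algebras, with finitely many components, induces an isomorphism of these categories. We use Gerstenhaber's
signs: in a differential algebra with curving $h$, we have
\begin{equation}\label{signs}
d^2=-[h,\,\cdot\,],\qquad\text{and twisted complexes are the solutions of}\quad da+a^2=h.
\end{equation}
Thus, local matrix factorisations are the twisted complexes over $\cO_X$ with curving $W$.

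A presheaf of categories on $Y$ \emph{generates} a global category by adding shifts, cones and summands,
and then patching along quasi-isomorphisms; compare \cite{lp} and \cite[\S2]{t}. This is how $\MF(X;W)$
is formed. (Summands add nothing to its germs, as the local rings are Henselian.) Whether a functor of
presheaves induces a quasi-equivalence can be checked on germs.

\topic{Spinors.}\label{spin}
Fix a smooth orthogonal connection $\nabla$ on $N$. A smooth local orthonormal frame gives generators of
$\Cl(N)$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=\delta_{ab}$; put $c(t)=\sum t_a\gamma_a$. An irreducible
super-module then gives a local \emph{spinor bundle} $S$, with spin connection $\nabla_S=d+\Gamma$. We have
$\End\,S=\Cl(N)\otimes\cE$, where $\cE=\bC$ for even rank and $\cE=\Cl(1)$ for odd rank. For two spinor
bundles, $\Hom_{\Cl}(S,S')$ is a \emph{flat} bundle of invertible $\cE$-bimodules, since both curvatures are
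given by the same element of $\Cl(N)$. These flat bundles constitute the locally constant twist $\tau$.

Near $y\in Y$, choose holomorphic Morse coordinates $z_a$ normal to $Y$, so that $W=\frac12\sum z_a^2$.
Then \emph{$K=(S,c(z))$ generates the germ of $\MF(X;W)$ at $y$}. To recall why, let $R=\cO_{X,y}$. By
\cite{e,b}, the homotopy category of factorisations is $D^b(R/W)/\mathrm{Perf}$, and $R/(z)$ corresponds to
the Koszul factorisation, which is a sum of shifts of $K$. Each $z_a=\partial W/\partial z_a$ acts
null-homotopically, so every object $M$ is a summand of its tensor product with the Koszul complex of $z$.
The cohomology of that product consists of $R/(z)$-modules, and these have finite free resolutions because
$R/(z)$ is regular.

\topic{Kontsevich's formula.}\label{kont}
The formality morphism \cite{k} is an $L_\infty$ morphism $U=(U_n)$ from polyvector fields on a formal
vector space to polydifferential Hochschild cochains. The $k$-ary part of $U_n$ is a sum over graphs with
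$2n+k-2$ edges. A graph has $n$ vertices labelled by polyvectors, and $k$ ordered \emph{ground} vertices
labelled by the arguments of the cochain. A $p$-vector emits $p$ edges, and each edge differentiates the
label of its target. The coefficient of a graph is the integral of a product of angle $1$-forms, one for
each edge and depending only on its endpoints. The integral runs over configurations of $n$ points in the
upper half-plane and $k$ on the real line, modulo real translations and positive dilations, under which the
angle forms are invariant.

We use the following properties; see \cite[\S7]{k} or \cite[Theorem 1]{d}. The morphism $U$ is
$\mathrm{GL}$-equivariant. The map $U_1$ is the identity on functions and vector fields. For $n\ge2$, $U_n$
vanishes if all arguments are vector fields, or if one is a linear vector field.

Now let $E$ be a smooth vector bundle on $Y$ with connection $\nabla$. Its fibrewise formal functions and
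polyvector fields, with coefficients in forms, are
\[
\cF_E=\Omega\big(\widehat{\mathrm{Sym}}\,E^\vee\big),\qquad \cV_E=\cF_E\otimes\Lambda^\bullet E .
\]
View the curvature as a linear vector field $R_E$, so that $\nabla^2=\{R_E,\cdot\,\}$. Call $\Psi\in\cV_E$
\emph{flat} if its component $\Psi_p$ of degree $p$ is a $p$-vector for each $p$, and
\[
R_E+\nabla\Psi+\tfrac12\{\Psi,\Psi\}=0 .
\]
In a local frame, this says that $\Psi$ plus the connection form is a Maurer-Cartan element. The connection
form is linear, so applying $U$ shows that
\begin{equation}\label{Q}
m=(\text{product})+\nabla+\sum_{n\ge1}\frac1{n!}\,U_n(\Psi,\dots,\Psi)
\end{equation}
is a curved $A_\infty$ structure on $\cF_E$. Call this algebra $Q(\Psi)$. It is strictly unital, since a
ground vertex without edges makes the integral vanish. In degree $p$, the $n$th term has arity $p+2-2n$, so
the sum is finite. Up to terms of degree at least $2$, $Q(\Psi)$ is the commutative algebra $\cF_E$ with
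differential $\nabla+\Psi_1$ and curving $\Psi_0$. If $\Psi=\Psi_0+\Psi_1$, there are no further terms:
for $n\ge2$, either all arguments are vector fields or the arity is negative.

A \emph{gauge parameter} is an element $\lambda\in\cV_E$ whose component $\lambda_p$ is a $(p+1)$-vector.
Its flow $d\Psi/ds=\nabla\lambda+\{\Psi,\lambda\}$ preserves flatness. Since $U$ is an $L_\infty$ morphism,
$m$ then evolves by bracketing with the cochain
\begin{equation}\label{gauge}
\sum_{n\ge0}\frac1{n!}\,U_{n+1}(\lambda,\Psi,\dots,\Psi).
\end{equation}
This has arity at most $p+1$ in degree $p$, and equals $\lambda_0$ in degree $0$. Its flow, when convergent,
is therefore an $A_\infty$ isomorphism with finitely many components. In degree $0$, it is a change of
coordinates generated by $\lambda_0$.

\topic{Jets.}\label{jets}
Choose, smoothly in $y\in Y$, a formal holomorphic chart $(T_y,0)\to(Y,y)$ tangent to the identity, and an
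orthogonal trivialisation of $N$ over this chart which is the identity on $N_y$. Such choices exist because,
order by order, they are sections of affine bundles. Fix a connection on $T$, and write $x$ for its fibre
coordinates.

Taylor expansion in the holomorphic variables embeds the Dolbeault polyvector fields of $Y$ in $\cV_T$, and
those of $N$ (formal along $Y$) in $\cV_{T\oplus N}$. Denote both embeddings by $j$. They preserve products
and brackets, and $jq=q$. They take $\dbar$ to the canonical flat connections on jets, which have the form
$\nabla+\{\omega,\cdot\,\}$ and $\nabla+\{\omega+\omega',\cdot\,\}$. Here $\omega\in\cV_T$ and
$\omega'\in\cV_{T\oplus N}$ are vector fields of degree $1$, and $\omega'$ is a combination of the
$t_a\theta_b$ with coefficients in $\cF_T$. Both $\omega$ and $\omega+\omega'$ are flat. With $D=\nabla+\omega$,
the complex $(\cF_T,D)$ is a resolution of $\cO_Y$. See \cite{d} and, for complex manifolds, \cite{cdh}.

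\topic{The deformed category.}\label{defcat}
The global formality morphism is $j$, followed by $U$ twisted by $\omega$ \cite{k,d,cdh}. Thus a
Maurer-Cartan element $\eta\in\bigoplus_{p\ge2}\Omega^{0,p}(Y;\Lambda^pT)$ deforms the resolution
$Q(\omega)=(\cF_T,D)$ of $\cO_Y$ to
\[
\cA=Q(\omega+j\eta).
\]
As the sum \eqref{Q} is finite, no formal parameter is needed.

Call a twisted complex $(\bC,a)$ over $\cA$ a \emph{line}. \emph{Lines exist locally.} Indeed, for any odd
$a$, the error $\sum\pm m_k(a,\dots,a)$ has degree at least $2$. It is killed by the $a$-twisted
differential, whose leading term is $D$. The lowest term of the error is therefore locally $D$-exact, and we
cancel it by adjusting $a$. This process ends, as degrees are bounded.

The endomorphisms of a line form an uncurved deformation of $\cO_Y$, and the deformed category consists
locally of its perfect modules. Including the twist $\tau$, we arrive at the following description. The
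category $\DS^\tau(Y;\eta)$ is generated by the local pairs $(a,S)$ of a line and a spinor bundle, with
morphisms
\[
\Hom\big((a,S),(a',S')\big)=\Hom_\cA(a,a')\otimes\Hom_{\Cl}(S,S').
\]
For $\eta=0$, every line is locally $a=Du$, and $e^u$ identifies it with $a=0$. Since $\cO_Y\otimes\cE$
locally generates its coherent complexes, we recover $\DS^\tau(Y)$.

\section{Morse lemma proof}

By \S\ref{jets}, the element
\begin{equation}\label{Psi}
\Psi_X=\omega+\omega'+j\Phi\in\cV_{T\oplus N}
\end{equation}
is flat. It consists of a function and a vector field, so $Q(\Psi_X)$ is just the commutative algebra
$\cF_{T\oplus N}$, with differential $\nabla+\omega+\omega'+j\varphi$ and curving $jW$. We first put $\Psi_X$
in normal form.

\topic{Completing the square.}
Up to sign, $\delta=\{q,\cdot\,\}$ is the Koszul differential $\sum t_a\,\partial/\partial\theta_a$. It
identifies $\Lambda^2N$ with $\mathfrak{so}(N)$, so there is a unique $\pi\in\Omega^2(\Lambda^2N)$ with
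$\delta\pi=-R_N$. The Bianchi identity gives $\nabla\pi=0$, and therefore $q+\pi$ is flat in $\cV_N$.

Assign \emph{weight} $1$ to $t_a$, weight $-1$ to $\theta_a$, weight $3p$ to $p$-forms, and weight $0$ to $x$
and $\partial/\partial x$. Then $\cV_{T\oplus N}$ is complete for the weight filtration. The bracket has
weight $0$, while $q,\nabla,\pi$ have weights $2,3,4$.

\begin{proposition}[Morse lemma]\label{morse}
Let $\Psi\in\cV_{T\oplus N}$ be flat, with $\Psi-q$ of weight at least $3$. Let $\Psi_c\in\cV_T$ be the
critical value in $t$ of $\Psi$ modulo $(\theta)$, formed as in \S\ref{crit}. Then $\Psi_c$ is flat, and the
flow of a gauge parameter $\lambda\in(\theta)$ of positive weight takes $\Psi$ to $q+\pi+\Psi_c$.
\end{proposition}

\begin{proof}
Write $\Psi=q+\pi+\Psi'+\vep$, with $\Psi'\in\cV_T$ and $\vep$ in the ideal $I=(t,\theta)$. Since $q+\pi$ is
flat and commutes with $\Psi'$, flatness of $\Psi$ reads
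\begin{equation}\label{flat}
\big(R_T+\nabla\Psi'+\tfrac12\{\Psi',\Psi'\}\big)+\delta\vep+
\big(\nabla\vep+\{\pi+\Psi',\vep\}+\tfrac12\{\vep,\vep\}\big)=0 .
\end{equation}
Let $\bar\vep$ be the part of $\vep$ of lowest weight $k\ge3$. The first group of terms lies in $\cV_T$, the
middle term lies in $I$, and the last group has weight at least $k+3$. Taking weight $k+2$, we find that
$\delta\bar\vep=0$.

The complex $(I,\delta)$ is contracted by $\pm\sum\theta_a\,\partial/\partial t_a$, divided by the polynomial
degree in $(t,\theta)$. This operator is independent of the frame, so it gives a global gauge parameter
$\lambda\in(\theta)$, of weight $k-2\ge1$, with $\delta\lambda=-\bar\vep$. Its time-one flow changes $\Psi$ by
$-\bar\vep$ plus terms of weight greater than $k$. Now repeat. The ideal $(\theta)$ is closed under brackets,
so by the Campbell-Hausdorff formula the successive flows converge to the flow of one $\lambda\in(\theta)$ of
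positive weight. At the end $\vep=0$, and \eqref{flat} shows that the final $\Psi'$ is flat.

It remains to identify this $\Psi'$. If $\lambda=\sum\lambda^a\theta_a$, then along the flow
\[
\frac{d\Psi}{ds}=\nabla\lambda+\{\Psi,\lambda\}\equiv\pm\sum\lambda^a\,\frac{\partial\Psi}{\partial t_a}
\pmod{(\theta)} .
\]
The right side vanishes at the critical point, so the critical value is independent of $s$. The critical
value of $q+\pi+\Psi'$ is $\Psi'$, and so $\Psi'=\Psi_c$.
\end{proof}

The Proposition applies to $\Psi_X$, because $jW-q=O(t^3)$ and the coefficients of $\omega'$ and $j\varphi$
vanish at $t=0$. Modulo $(\theta)$ the term $\omega'$ disappears, and $\omega$ is independent of $t$.
Moreover, $j$ acts on a power series in $t$ by expanding its coefficients and making an invertible linear
substitution in $t$. It therefore commutes with taking critical values, and we obtain
\[
(\Psi_X)_c=\omega+j\Phi_c .
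\]
This element and $\omega$ are both flat, so \emph{$\Phi_c$ satisfies the Maurer-Cartan equation}.

By equivariance, $U$ preserves weights. The cochain \eqref{gauge} thus has positive weight, and its flow
converges to an $A_\infty$ isomorphism
\begin{equation}\label{iso}
F:Q(q+\pi+\omega+j\Phi_c)\xrightarrow{\ \sim\ }Q(\Psi_X).
\end{equation}
In degree $0$, it is a substitution $t\mapsto t+O(t^2)$.

\topic{Splitting off the normal directions.}
The variables $x$ and $t$ are now separated, and they remain so after quantisation.

\begin{proposition}\label{product}
The algebra $\cB=Q(q+\pi)$ is $\cF_N$ with a Moyal product $*$, differential $\nabla$, curving $q$ and no
higher operations. For flat $\Psi'\in\cV_T$, the algebra $Q(q+\pi+\Psi')$ is the completed tensor product
$Q(\Psi')\otimes_\Omega\cB$. That is, the curvings add, the differentials add, and for $k\ge2$
\[
m_k(f_1b_1,\dots,f_kb_k)=m'_k(f_1,\dots,f_k)\;b_1*\dots*b_k ,
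\]
where $m'$ is the structure of $Q(\Psi')$, $f_i\in\cF_T$ and $b_i\in\bC[\![t]\!]$.
\end{proposition}

\begin{proof}
Consider a graph in \eqref{Q} with $n$ vertices labelled $\Psi'$, $i$ labelled $q$, $l$ labelled $\pi$, and
$k$ on the ground. Edges from $\Psi'$ differentiate in $x$, so they cannot end on $q$ or $\pi$. Edges from
$\pi$ differentiate in $t$, so they end on $q$ or on the ground. The two edges from a given $\pi$ have
different targets, by skew-symmetry.

Suppose first that $n\ge1$ or $k\ge2$. We can then fix the translations and dilations using the $\Psi'$ and
ground vertices, and integrate first over the positions of the others. These $2(i+l)$ real variables occur in
only $2l$ angle forms, so the integral vanishes unless $i=0$. In that case each $\pi$ is joined to two ground
vertices. By invariance, the integral over its position is a universal constant $C$. What remains is a graph
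for $Q(\Psi')$ with its own coefficient, or the plain product if $n=0$. No signs arise, as each $\pi$ has two
edges, two coordinates and even degree. Summing over the ways of attaching the $\pi$'s multiplies $m'_k$ by
\[
\exp\Big(C\sum_{1\le u<v\le k}\ \sum_{a,b}\pi^{ab}\,\partial_{t_a}^{(u)}\partial_{t_b}^{(v)}\Big),
\]
where the superscript indicates the argument being differentiated. This is the $k$-fold Moyal product.

If instead $n=0$ and $k\le1$, the edge count $2l=2(i+l)+k-2$ forces $i=1$ and $k=0$. There is now only one
possible target, so $l=0$. This graph gives the curving $q$. The description of $\cB$ is the case without
$x$ variables.
\end{proof}

\topic{The Thom class.}
The commutators in $\cB$ exactly offset the curvature of the spinors.

\begin{proposition}\label{dirac}
The element $\kappa=\Gamma+c(t)\in\cB\otimes\End\,S$ satisfies $\nabla\kappa+\kappa*\kappa=q$.
\end{proposition}

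\begin{proof}
Write $\nabla^2t_a=\sum_bR_{ab}t_b$. The Moyal commutators $[t_a,t_b]$ are scalar $2$-forms, and
$q=\frac12\sum t_a*t_a$. By \eqref{signs}, $\nabla^2t_a=-[q,t_a]=\sum_b[t_a,t_b]\,t_b$. Hence
$[t_a,t_b]=R_{ab}$, and
\[
c(t)*c(t)=q+\tfrac12\sum R_{ab}\gamma_a\gamma_b .
\]
The spin curvature $d\Gamma+\Gamma^2$ is the element of $\mathfrak{spin}(N)$ whose commutator with $\gamma_a$
is $\sum_bR_{ab}\gamma_b$, namely $-\frac12\sum R_{ab}\gamma_a\gamma_b$. The cross term
$\nabla c(t)+[\Gamma,c(t)]$ vanishes, because Clifford multiplication is parallel. The three terms add up
to $q$.
\end{proof}

Put $\cA=Q(\omega+j\Phi_c)$, so that the source of \eqref{iso} is $\cA\otimes\cB$. For a generator $(a,S)$ of
$\DS^\tau(Y;\Phi_c)$, set
\[
\Th(a,S)=\big(S,\ a+\Gamma+c(t)\big).
\]
On morphisms, let $\Th$ be the inclusion
$\cA\otimes\Hom_{\Cl}(S,S')\subset\cA\otimes\cB\otimes\Hom(S,S')$.

As $\cA$ is strictly unital, inserting $\kappa$ into an operation of $\cA\otimes\cB$ of arity at least $3$
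gives zero. Also, $\kappa$ anticommutes with $a$. Its only effects are therefore to cancel the curving $q$, by
Proposition~\ref{dirac}, and to add a commutator to the differential. On Clifford-linear maps, $c(t)$
contributes nothing to this commutator, and $\Gamma$ gives the flat connection. Hence \emph{$\Th$ is a strict
functor of presheaves on $Y$}, with values in twisted complexes over $\cA\otimes\cB$.

\topic{Proof of the Theorem.}
We now have two globally defined functors
\[
\MF(X;W)\xrightarrow{\ \ j\ \ }\big\{\text{twisted complexes over }Q(\Psi_X)\big\}
\xleftarrow{\ F\circ\Th\ }\DS^\tau(Y;\Phi_c),
\]
where the middle category is also completed and patched. The first is induced by the map of curved algebras
$j:\cO_X\to Q(\Psi_X)$. It suffices to show that, on germs at each $y\in Y$, both are fully faithful and their
images generate the same subcategory. Near $y$ all spinor bundles agree up to shift, so we fix one. In view of
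\S\ref{spin} and \S\ref{defcat}, it is enough to check full faithfulness on the generators $(a,S)$ and $K$,
and to find an isomorphism $F\,\Th(a,S)\cong jK$ for each line $a$.

We use the following observation. Under $\Cl(N)\cong\Lambda^\bullet N$, the commutator with $\gamma_a$ is a
contraction. Hence \emph{$[c(z),\cdot\,]$ is the Koszul differential of the sequence $z$}, whenever the $z_a$
are even elements of a commutative algebra.

\begin{proof}[The functor $\Th$ is fully faithful]
Filter the morphism complexes by degree; the filtration is finite. On the associated graded, the source is
$\cF_T\otimes\cE$ with zero differential. The target is $\cF_T[\![t]\!]\otimes\Cl(N)\otimes\cE$ with the Koszul
differential of $t$. The inclusion is a quasi-isomorphism.
\end{proof}

\begin{proof}[The functor $j$ is fully faithful]
We compute a little more. Let $P$ be a twisted complex on $S$ over $Q(\Psi_X)$, whose twisting element lies in
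$\cF_{T\oplus N}\otimes\Cl(N)$ and equals $c(jz)$ in degree $0$. Filter $\Hom(jK,P)$ by degree. The $jz_a$ are
formal coordinates generating the ideal $(t)$, so the first page is $E_1=\cF_T\otimes\cE$.

The differential of $Q(\Psi_X)$ reduces to $D$ modulo $(t)$. By the Leibniz rule and $\cE$-linearity,
$d_1=D+\alpha$, where $\alpha=d_1(1)\in\cF_T$ has degree $1$. From $d_1^2=0$ we get $D\alpha=0$, so $\alpha=Du$
near $y$. Consequently
\begin{equation}\label{E2}
E_\infty=E_2=e^{-u}\,\cO_Y\otimes\cE,\qquad\text{concentrated in degree }0 .
\end{equation}
For $P=jK$ we can take $u=0$. The complex $\End(K)$ is the Koszul complex of $z$ over $\cO_X$, tensored with
$\cE$, and $j$ maps its cohomology $\cO_Y\otimes\cE$ identically onto \eqref{E2}.
\end{proof}

\begin{proof}[The generators agree]
In degree $0$, the twisting element of $P=F\,\Th(a,S)$ is $c(w)$, where $w=t+O(t^2)$ and
$\frac12\sum w_a^2=jW$. Put $w'=jz$, so that $\sum w_a'^2=\sum w_a^2$. After a constant orthogonal change of the
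$z_a$, we may assume that $w$ and $w'$ have the same linear term in $t$ at the origin of the fibre over $y$.
Then the $w_a+w'_a$ are again formal coordinates generating $(t)$, and
\[
\sum(w_a+w'_a)(w'_a-w_a)=0 .
\]
Exactness of the Koszul complex gives $w'-w=\beta(w+w')$ for a skew matrix $\beta$, which vanishes at that
origin. So $w'=(1-\beta)^{-1}(1+\beta)\,w$. This orthogonal matrix lifts near $y$ to the spin group.
Conjugating $P$ by the lift, we may assume that $w=jz$.

Now \eqref{E2} applies, and $e^{-u}$ lifts to an even closed morphism $jK\to P$. This is invertible modulo $t$
and forms of positive degree, so it is an isomorphism. The Theorem is proved.
\end{proof}

\begin{remark}[Other formality morphisms]\label{choice}
The discussion in \cite{t} refers to Tamarkin's construction of formality. With the Alekseev-Torossian
associator, that construction gives $U$ up to homotopy \cite{w2}. With any other associator it gives, up to
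homotopy, $U\circ G$, where $G$ is the flow of a series of connected graphs all of whose vertices have valence
at least $3$ \cite{w1}. Our proof applies to $U\circ G$ as well. Such a graph vanishes if one vertex is labelled
by $q$, $\pi$ or a linear vector field, since these labels support at most two edges. It also vanishes if all
labels are functions or vector fields, since it has more edges than vertices. So $U\circ G$ has the properties
listed in \S\ref{kont}, and Proposition~\ref{product} persists because $G(q+\pi+\Psi')=q+\pi+G(\Psi')$.
\end{remark}

\end{document}
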